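\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{TheoremNoNumber}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\Mi}{M^{\mathrm{int}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[A geodesic approach to a quasilinear inverse problem]
{A geodesic approach to the Calder\'on problem for real analytic
quasilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lassas, Liimatainen and Salo proved that the local source-to-solution map of
a real analytic quasilinear elliptic equation determines the manifold, and
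the coefficients up to a natural gauge. We give a short proof of their
theorem. We recover the equation on the measurement set first. Its principal
symbol makes the identification of the measurement sets an isometry, which we
continue by the exponential map. Solutions are then needed only to tell
points apart. The proof uses no Runge approximation, no immersion property of
the Poisson embedding, and no coordinates built from solutions.
\end{abstract}

\maketitle

\section{Introduction}

In a Calder\'on type problem one observes solutions of an elliptic equation
on a small part of a manifold, and tries to find both the manifold and the
equation. For real analytic manifolds and the Laplace--Beltrami operator this
was done in \cite{LeeU,LaU,LTU}. Lassas, Liimatainen and Salo \cite{LLS}
obtained a uniqueness theorem for general real analytic quasilinear
equations. They label a point $x$ by the values
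\[
 P(x)=\big(u_f(x)\big)_f
\]
of the solutions of the linearized equation, where $f$ runs through the
available sources, and they call $P$ the \emph{Poisson embedding}. Two
manifolds with equal data are identified by $J=P_2^{-1}\circ P_1$. Most of
their work goes into showing that $J$ is a local diffeomorphism which can be
continued past the edge of its domain.

We avoid this work by the following observation.

\smallskip
\noindent\fbox{\parbox{0.97\textwidth}{The equation can be read directly from
the data on the measurement set. So $J$ starts out as an isometry for the
metrics given by the principal symbols, and its continuation is given by the
explicit formula
\[
 J=\exp_{J(p)}\circ\, dJ_p\circ\exp_p^{-1}.
\]}}

\subsection{The inverse problem and the theorem}

Let $(M,g)$ be a compact connected real analytic Riemannian manifold with
boundary, of dimension $n\ge2$. Consider the operator
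\begin{equation}\label{Q}
 Qu=\mA^{ab}(x,u,du)\nabla_a\nabla_bu+\mB(x,u,du),
\end{equation}
with summation over repeated indices. The symmetric tensor $\mA(x,c,\sigma)$
and the scalar $\mB(x,c,\sigma)$ are real analytic in $(x,c,\sigma)$, where
$x\in M$, $c\in\R$ and $\sigma\in T_x^*M$. The linearization of $Q$ at zero
is
\[
 Lu=\mA^{ab}(x,0,0)\nabla_a\nabla_bu
   +\p_{\sigma_k}\mB(x,0,0)\,\p_ku+\p_c\mB(x,0,0)\,u .
\]
Fix $0<\alpha<1$ and put $Y=\{u\in C^{2,\alpha}(M):u|_{\p M}=0\}$. The
assumptions of \cite{LLS} are that, for some $\lambda>0$,
\begin{equation}\label{hyp}
\begin{gathered}
 \mA^{ab}(x,c,\sigma)\xi_a\xi_b\ge\lambda|\xi|_g^2,\qquad \mB(x,0,0)=0,\\
 L:Y\to C^\alpha(M)\text{ is invertible}.
\end{gathered}
\end{equation}
By the inverse function theorem, $Q:Y\to C^\alpha(M)$ has a $C^1$ inverse
$Q^{-1}$ between neighborhoods of zero, whose derivative at zero is $L^{-1}$
(see Appendix~\ref{app}). The \emph{source-to-solution map} of an open set
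$W\subset M$ is
\[
 Sf=Q^{-1}(f)|_W,\qquad f\in C_c^\infty(W)\text{ small in }C^\alpha(M).
\]

We prove the main theorem of \cite{LLS}, which is Theorem~1.1 there. As in
\cite[Section~6]{LLS}, the measurement sets may meet the boundary.

\begin{Theorem}\label{main}
Let $(M_j,g_j)$, $j=1,2$, be compact connected real analytic Riemannian
manifolds of dimension $n\ge2$ with mutual boundary. Let $Q_j$ be operators
of the form \eqref{Q} whose coefficients $\mA_j,\mB_j$ are real analytic and
satisfy \eqref{hyp}. Suppose that $\phi:W_1\to W_2$ is a $C^\infty$
diffeomorphism between nonempty open sets $W_j\subset M_j$, and that
\begin{equation}\label{data}
 S_1\phi^*f=\phi^*S_2f\qquad\text{for all small }f\in C_c^\infty(W_2).
\end{equation}
Then $\phi|_{W_1\cap\Mi_1}$ extends to a real analytic diffeomorphism
$J:\Mi_1\to\Mi_2$, and
\begin{equation}\label{concl}
\begin{aligned}
 \mA_1&=J^*\mA_2,\\
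 \mB_1-J^*\mB_2&=\mA_1^{ab}
   \big(\Gamma(g_1)^k_{ab}-\Gamma(J^*g_2)^k_{ab}\big)\sigma_k
\end{aligned}
\end{equation}
for all $x\in\Mi_1$, $c\in\R$ and $\sigma\in T_x^*M_1$.
\end{Theorem}

Here $\Gamma(g)^k_{ab}$ are the Christoffel symbols of $g$. The pullbacks act
on the covector variable too. Thus
$(J^*\mB_2)(x,c,J^*\tau)=\mB_2(J(x),c,\tau)$, and $(J^*\mA_2)(x,c,J^*\tau)$
is the pullback of the tensor $\mA_2(J(x),c,\tau)$.

Apart from the inverse function theorem and the identity theorem for real
analytic functions, the proof uses three textbook facts.
\begin{enumerate}
\item[(F1)] A distribution annihilated on an open set by a linear elliptic
operator with real analytic coefficients is real analytic on that set
\cite[Theorem~8.6.1]{Hor}.
\item[(F2)] A distribution supported at a point is a finite linear
combination of derivatives of the Dirac mass \cite[Theorem~2.3.4]{Hor}.
\item[(F3)] For each point $x$ of a Riemannian manifold without boundary
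there is $r>0$ such that, for all $p$ near $x$, the map $\exp_p$ is a
diffeomorphism from the ball of radius $r$ in the tangent space onto the
metric ball $B(p,r)$ \cite[Chapter~3, \S3]{dC}. For a real analytic metric,
this map and its inverse are real analytic \cite[Chapter~I]{Hel}.
\end{enumerate}

\subsection{Relation to earlier work}

The proof in \cite{LLS} finds the manifold first and the coefficients
afterwards. No metric is known to be preserved while $J$ is being built, so
the charts have to be made from solutions. This requires local solutions with
prescribed gradients, and a Runge theorem, which is proved by solving the
adjoint equation in negative Sobolev spaces. One must then show that
$P_2^{-1}\circ P_1$ is continuous, smooth and of full rank, and that the
transferred chart does not degenerate at the edge of its domain. Charts made
from solutions also underlie the recent work \cite{CLLT}, and the Poisson
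embedding is applied to quasianalytic metrics in \cite{CJLT}. The older
method of \cite{LTU} shows instead that Green functions give an analytic
immersion into a Sobolev space, and applies the implicit function theorem.
None of these steps occurs below. We never differentiate $P$, and the
regularity and full rank of $J$ come from its being a local isometry.

The tools that remain have the following origins. The map $P$, and the
recovery of the coefficients on $W$ from test functions, are from \cite{LLS}.
Linearizing the data is Isakov's idea \cite{Isa}. Continuation of analytic
isometries by the exponential map is classical; see \cite{Myers} and
\cite[Chapter~I, \S11]{Hel}. Lee and Uhlmann \cite{LeeU} applied it to the
Calder\'on problem under additional topological and geometric hypotheses.
Continuing solutions together with the manifold, which removes such
hypotheses, goes back to Lassas and Uhlmann \cite{LaU}. The argument with
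point-supported distributions in Lemma~\ref{sep} goes back to Malgrange
\cite[Chapter~III]{Mal}. It is used to separate points for the
Laplace--Beltrami operator in \cite[Section~2]{OA}. In that preprint, as
here, separation makes the local identifications single valued and keeps them
away from the boundary. The preprint announces uniqueness for smooth metrics
in dimensions $n\ge3$, by a much harder local argument in harmonic
coordinates. Its theorem does not cover the operators \eqref{Q}, and we do
not use it.

Our contribution is to reverse the order of the two steps in \cite{LLS}, and
to show that separation of points is then enough.

\subsection{Outline of the paper}

Section~\ref{sec_local} treats the measurement set, and
Section~\ref{sec_sep} shows that solutions separate points. In
Section~\ref{sec_global} we extend $\phi$ and complete the proof of
Theorem~\ref{main}. Section~\ref{sec_dn}, which is not needed for that proof,
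applies the same arguments to boundary measurements. Appendix~\ref{app}
contains the routine check that $S$ is well defined.

\section{Determination on the measurement set}\label{sec_local}

A diffeomorphism takes interior points to interior points. We may therefore
replace $W_j$ by $W_j\cap\Mi_j$, and we assume from now on that
$W_j\subset\Mi_j$.

\begin{Proposition}\label{local}
Under the assumptions of Theorem~\ref{main}:
\begin{enumerate}
\item[(a)] $L_1^{-1}\phi^*f=\phi^*L_2^{-1}f$ on $W_1$ for every
$f\in C_c^\infty(W_2)$.
\item[(b)] The identities \eqref{concl}, with $\phi$ in place of $J$, hold
for all $x\in W_1$ and all $(c,\sigma)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For (a), apply \eqref{data} to $tf$ and differentiate at $t=0$.

For (b), let $v\in C_c^\infty(W_2)$ and put $f_t=Q_2(tv)$. Since
$\mB_2(x,0,0)=0$, the function $f_t$ is supported in
$\operatorname{supp}v$, and it tends to zero with all derivatives as $t\to0$.
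For small $t$ we have $S_2f_t=tv$ by the definition of $S_2$, and so
$S_1\phi^*f_t=t\phi^*v$ by \eqref{data}. Applying $Q_1$ to both sides gives
\[
 \phi^*\big(Q_2(tv)\big)=Q_1(t\phi^*v)\quad\text{on }W_1 .
\]
At a fixed $x\in W_1$ both sides are real analytic in $t\in\R$, so the
equality holds also for $t=1$.

In a chart at $x$, the value $c$, the differential $\sigma$ and the symmetric
matrix $H$ of second derivatives of $\phi^*v$ at $x$ can be chosen freely.
Thus for all $c$, $\sigma$ and $H$,
\[
 (\phi^*\mA_2)^{ab}\big(H_{ab}-\Gamma(\phi^*g_2)^k_{ab}\sigma_k\big)
 +\phi^*\mB_2
 =\mA_1^{ab}\big(H_{ab}-\Gamma(g_1)^k_{ab}\sigma_k\big)+\mB_1,
\]
with the coefficients evaluated at $(x,c,\sigma)$. The terms linear in $H$
give the first identity in \eqref{concl}. Setting $H=0$ then gives the
second.
\end{proof}

\section{Separation of points}\label{sec_sep}

\begin{Lemma}\label{sep}
Let $(M,g)$ be a compact connected Riemannian manifold with smooth boundary,
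of dimension $n\ge2$. Let $L$ be a second order linear elliptic operator
which is invertible from $Y$ to $C^\alpha(M)$. Assume that $M$, $g$ and $L$
are real analytic in the interior. Let $V\subset\Mi$ be open and nonempty.
Then for any $x\in\Mi$ and $y\in M\setminus\{x\}$ there is
$f\in C_c^\infty(V)$ with
\[
 (L^{-1}f)(x)\ne(L^{-1}f)(y).
\]
\end{Lemma}

\begin{proof}
Since $L^{-1}$ is bounded, $T(f)=(L^{-1}f)(x)-(L^{-1}f)(y)$ defines a
distribution on $\Mi$. For $v\in C_c^\infty(\Mi)$ we have $T(Lv)=v(x)-v(y)$.
That is,
\begin{equation}\label{adj}
 L^*T=\delta_x-\delta_y\quad\text{in }\Mi,
\end{equation}
where $L^*$ is the formal adjoint for the volume density of $g$, and
$\delta_y=0$ if $y\in\p M$. By (F1), $T$ is real analytic on
$\Mi\setminus\{x,y\}$. This set is connected because $n\ge2$.

If the claim fails, then $T$ vanishes on $V$, and hence on
$\Mi\setminus\{x,y\}$. By (F2), in a small chart centered at $x$ we have
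$T=b(\p)\delta_x$ for a polynomial $b$, and $b\ne0$ by \eqref{adj}. Let $b_m$
be the homogeneous part of $b$ of top degree $m\ge0$, and let $a$ be the
quadratic form given by the leading coefficients of $L^*$ at $x$. Near $x$,
\[
 L^*T=(ab_m)(\p)\delta_x
   +\text{derivatives of $\delta_x$ of order at most $m+1$}.
\]
The polynomial $ab_m$ is nonzero and homogeneous of degree $m+2>0$. This
contradicts \eqref{adj}.
\end{proof}

\section{Determination of the manifold and the coefficients}
\label{sec_global}

We now show that an isometry which matches two separating families of real
analytic functions is global. No differential equation is involved in this
step.

\begin{Proposition}\label{ext}
For $j=1,2$, let $M_j$ be a compact connected manifold with boundary whose
interior carries a real analytic Riemannian metric $h_j$. Let
$\phi:W_1\to W_2$ be a $C^\infty$ isometry between nonempty open sets
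$W_j\subset\Mi_j$, and let $K_j\subset W_j$ be compact. Let
$(u_f^j)_{f\in\mathcal F}$ be continuous functions on $M_j$ which are real
analytic on $\Mi_j\setminus K_j$. Write
$P_j(x)=(u_f^j(x))_{f\in\mathcal F}$, and assume that
\begin{enumerate}
\item[(i)] $P_j(x)\ne P_j(y)$ whenever $x\in\Mi_j$ and
$y\in M_j\setminus\{x\}$;
\item[(ii)] $P_1(\p M_1)=P_2(\p M_2)$;
\item[(iii)] $P_1=P_2\circ\phi$ on $W_1$.
\end{enumerate}
Then $\phi$ extends to a real analytic diffeomorphism $J:\Mi_1\to\Mi_2$ with
$J^*h_2=h_1$ and $P_2\circ J=P_1$.
\end{Proposition}

\begin{proof}
Call a smooth map $F$ from an open subset of $\Mi_1$ into $\Mi_2$
\emph{admissible} if
\begin{equation}\label{adm}
 F^*h_2=h_1\quad\text{and}\quad
 u_f^2\circ F=u_f^1\ \text{ for all }f\in\mathcal F .
\end{equation}
By (i), any two admissible maps agree wherever both are defined. So they all
glue to one admissible map $J:\Omega\to\Mi_2$, which extends $\phi$ by (iii).
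A local isometry takes geodesics to geodesics. Hence, with the exponential
maps of $h_1$ and $h_2$,
\begin{equation}\label{exp}
 J=\exp_{J(p)}\circ\,dJ_p\circ\exp_p^{-1}\quad\text{near each }p\in\Omega .
\end{equation}
In particular $J$ is real analytic.

Suppose that $\Omega\ne\Mi_1$. As $\Mi_1$ is connected, some sequence
$p_k\in\Omega$ converges to a point $x\in\Mi_1\setminus\Omega$. As $M_2$ is
compact, we may assume that $J(p_k)\to y\in M_2$. Each $u_f^j$ is continuous,
so $P_1(x)=P_2(y)$. If $y$ belonged to $\p M_2\cup W_2$, then (ii) or (iii)
would give a point $x'\in\p M_1\cup W_1$ with $P_1(x')=P_1(x)$. This is
excluded by (i), since $x\notin\p M_1\cup W_1$. Therefore
\[
 x\in\Mi_1\setminus K_1,\qquad y\in\Mi_2\setminus K_2 .
\]

Apply (F3) at $x$ and $y$ in these two open manifolds, and let $r$ be the
smaller of the two radii. For $p=p_k$ with $k$ large, the right-hand side of
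\eqref{exp} then defines a real analytic map
\[
 F:B(p,r)\to B(J(p),r),
\]
because $dJ_p$ preserves lengths. These balls avoid $K_1$ and $K_2$
respectively, and $x\in B(p,r)$. For this $F$, both sides of each identity in
\eqref{adm} are real analytic on the connected set $B(p,r)$. They agree near
$p$, where $F=J$, and so they agree on the whole ball. Thus $F$ is admissible
and $x\in\Omega$, a contradiction.

Hence $\Omega=\Mi_1$. The hypotheses are symmetric in the two manifolds, so
there is also a real analytic map $J':\Mi_2\to\Mi_1$ with $P_1\circ J'=P_2$.
By (i), $J'\circ J$ and $J\circ J'$ are the identity maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By ellipticity, the formula
\[
 h_j^{ab}(x)=\mA_j^{ab}(x,0,0)
\]
defines the inverse of a real analytic Riemannian metric $h_j$.
Proposition~\ref{local}(b) at $(c,\sigma)=(0,0)$ shows that $\phi^*h_2=h_1$.

Choose a nonempty open set $V$ with compact closure $K_2\subset W_2$, and put
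$K_1=\phi^{-1}(K_2)$. For $f\in\mathcal F=C_c^\infty(V)$ let
\[
 u_f^1=L_1^{-1}\phi^*f,\qquad u_f^2=L_2^{-1}f .
\]
The function $u_f^j$ is continuous on $M_j$, and real analytic on
$\Mi_j\setminus K_j$ by (F1). Condition (i) of Proposition~\ref{ext} is
Lemma~\ref{sep} for the sets $\phi^{-1}(V)$ and $V$. Condition (ii) holds
because every $u_f^j$ vanishes on the boundary, and (iii) is
Proposition~\ref{local}(a). So $\phi$ extends to a real analytic
diffeomorphism $J:\Mi_1\to\Mi_2$.

The difference of two connections is a tensor field. Both sides of each
identity in \eqref{concl} are therefore globally defined and real analytic on
the connected manifold $\R\times T^*\Mi_1$. By Proposition~\ref{local}(b)
they agree on the open subset $\R\times T^*W_1$, and hence everywhere.
\end{proof}

\begin{Remark}
The proof needs real analyticity only over the interiors, with smoothness up
to the boundary. It uses no identification of $\p M_1$ with $\p M_2$, only
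that both are nonempty or both are empty.
\end{Remark}

\begin{Remark}
We have made two conventions of \cite{LLS} explicit, and the theorem needs
both. The tensor $\mA$ is taken symmetric because its antisymmetric part does
not affect $Q$. The dimension is at least two because $u\mapsto u''+u$ has
the same source-to-solution map on $W=(0,\frac12)$ for the intervals $[0,1]$
and $[0,1+\pi]$, while the identity of $W$ extends to no real analytic
diffeomorphism between their interiors.
\end{Remark}

\section{Uniqueness from boundary measurements}\label{sec_dn}

The paper \cite{LLS} also reproves the following result of \cite{LaU}, and
the arguments above shorten that proof as well. We do not treat the companion
result on the Dirichlet-to-Neumann map of smooth surfaces. In this section
$u_f^j$ denotes the harmonic function on $(M_j,g_j)$ with boundary value $f$.

\begin{TheoremNoNumber}
Let $(M_j,g_j)$, $j=1,2$, be compact connected real analytic Riemannian
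manifolds of dimension $n\ge3$ with mutual real analytic boundary $\p M$. Let
$\Sigma\subset\p M$ be open and nonempty, and suppose that
$\p_\nu u_f^1=\p_\nu u_f^2$ on $\Sigma$ for all $f\in C_c^\infty(\Sigma)$.
Then some real analytic isometry $\Mi_1\cup\Sigma\to\Mi_2\cup\Sigma$ fixes
$\Sigma$ pointwise.
\end{TheoremNoNumber}

\begin{proof}
We use Proposition~\ref{ext} with $h_j=g_j$, $K_j=\emptyset$ and
$\mathcal F=C_c^\infty(\Sigma)$. Condition (ii) holds since $P_1=P_2$ on
$\p M$.

For (i), continue $g_j$ analytically across a point of $\Sigma$, and push the
boundary outward by a small smooth bump with compact support in $\Sigma$.
Apply Lemma~\ref{sep} to the Laplacian of the enlarged manifold, with $V$ in
the added region. The resulting solutions restrict to harmonic functions on
$M_j$ with boundary values in $C_c^\infty(\Sigma)$.

By boundary determination \cite[Section~1]{LeeU}, the hypothesis implies that
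$g_1$ and $g_2$ have the same Taylor series at each $p\in\Sigma$, in boundary
normal coordinates based on a common chart of $\Sigma$. By analyticity, these
coordinates give an analytic isometry $\phi_p$ between half-balls at $p$
which fixes their boundary points in $\Sigma$. The harmonic functions $u_f^1$
and $u_f^2\circ\phi_p$ have the same Cauchy data there, so they coincide by
Holmgren's theorem. Thus (iii) holds for the interior part of any one
$\phi_p$, and we obtain $J$. By (i), $J$ agrees with every $\phi_p$ at
interior points, so it extends analytically to $\Sigma$ as the identity.
\end{proof}

\appendix

\section{Wellposedness for small sources}\label{app}

In a chart, $Qu=\Phi(x,z)$ with $z=(u,\p u,\p^2u)$ and $\Phi$ smooth. The
space $C^\alpha$ is a Banach algebra, and $\p_z^2\Phi(\cdot,z)$ stays bounded
in $C^\alpha$ when $z$ does. For $z,w$ in a bounded subset of $C^\alpha$,
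Taylor's formula with integral remainder therefore gives
\begin{align*}
 \norm{\Phi(\cdot,z+w)-\Phi(\cdot,z)-\p_z\Phi(\cdot,z)w}_{C^\alpha}
   &\le C\norm{w}_{C^\alpha}^2,\\
 \norm{\p_z\Phi(\cdot,z+w)-\p_z\Phi(\cdot,z)}_{C^\alpha}
   &\le C\norm{w}_{C^\alpha}.
\end{align*}
Covering $M$ by finitely many charts, we see that $Q:Y\to C^\alpha(M)$ is of
class $C^1$, with derivative $L$ at zero. By \eqref{hyp}, $Q(0)=0$ and $L$ is
invertible. The inverse function theorem in Banach spaces now gives the local
inverse $Q^{-1}$ used to define $S$, with derivative $L^{-1}$ at zero.

\end{document}
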